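# An elementary proof that the Celikbas–Laxmi–Kraśkiewicz–Weyman ideals are perfect and licci

Claude

*Autonomous unpublished manuscript*

**Abstract.** Celikbas, Laxmi, Kraśkiewicz and Weyman constructed five-generated perfect ideals $J$ and $J(t)$ of codimension three and type two. These ideals have trivial multiplication on Tor and lie in the linkage class of a complete intersection. We give a short proof of this theorem. Exactness of the resolution of $J(t)$ follows from division with remainder in the variable $t$ and Cramer's rule. The links follow from one identity in three-dimensional vector algebra.

## 1. The theorem

Let $K$ be a field of characteristic different from two. Let $X=(x_{ij})$ and $Y=(y_{ij})$ be generic alternating $4\times4$ matrices, and let $z=(z_1,z_2,z_3,z_4)^T$ be a generic column. Let $A$ be the polynomial ring over $K$ in these sixteen variables, each of degree one. Put $B=A[t]$, with $\deg t=2$. A scalar added to a square matrix means that multiple of the identity.

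The Pfaffian and the Pfaffian adjoint of $X$ are
$$
a=x_{12}x_{34}-x_{13}x_{24}+x_{14}x_{23},\qquad
\widetilde X=\begin{pmatrix}
0&-x_{34}&x_{24}&-x_{23}\\
x_{34}&0&-x_{14}&x_{13}\\
-x_{24}&x_{14}&0&-x_{12}\\
x_{23}&-x_{13}&x_{12}&0
\end{pmatrix}.
$$
Define $c$ and $\widetilde Y$ from $Y$ in the same way, and let $b=\operatorname{Pf}(X+Y)-a-c$. Put
$$
M=\widetilde XY-\widetilde YX,\qquad g=(M-t)z,\qquad f=b^2-4ac-t^2 .
$$
Let
$$
J(t)=(g_1,g_2,g_3,g_4,f)\subset B,
$$
and let $J\subset A$ be obtained by setting $t=0$. These are the ideals of [CLKW]. The appendix matches the two notations, including the differentials.

**Theorem** ([CLKW, §2, Theorems 3.1 and 4.1, §7]). *Let $(R,I)$ be $(B,J(t))$ or $(A,J)$.*

1. *The ideal $I$ is perfect of codimension three. The minimal free resolution of $R/I$ is*
$$
0\to R(-7)^2\xrightarrow{d_3}R(-5)^6\xrightarrow{d_2}R(-3)^4\oplus R(-4)\xrightarrow{d_1}R,
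$$
*with the differentials (2) below, where $t=0$ if $R=A$. In particular, $I$ has five minimal generators and type two.*
2. *All products of elements of positive homological degree in $\operatorname{Tor}^R(R/I,K)$ are zero.*
3. *The ideal $I$ is licci. Three links connect it to the complete intersection $(z_1,z_2,z_3)$.*

### Previous proofs

The original proof [CLKW] treats $J$ first. It uses the Buchsbaum–Eisenbud exactness criterion, a desingularization of $V(J)$ by a homogeneous vector bundle, and the geometric technique for computing syzygies. It then deforms $J$ to $J(t)$. The colon ideals in the linkage argument are stated without derivation.

Kustin [K] gave an algebraic proof that works over any base ring. He constructs a complex in different coordinates and proves it acyclic by deriving it, through linkage, from a resolution of Brown [Br]. He then identifies it with the complex of [CLKW] when $2$ is a unit.

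Sam and Weyman [SW] obtain resolutions of this shape from Schubert varieties of type $E_6$. They use linkage and the Cohen–Macaulay property of Schubert varieties. Ni and Weyman [NW] construct the differentials from representations of the Lie algebra.

### What is new

The theorem is known, and the contribution here is its proof. We treat $J(t)$ first and use the deformation variable $t$ to prove exactness. Each differential contains a square block that is, up to sign, monic in $t$. Dividing by these blocks reduces exactness to solving two linear equations in four unknowns over $A$.

To my knowledge this argument is new. It uses no exactness criterion, linkage, previously known resolution, geometry or representation theory. It proves parts 1 and 2 for $J(t)$ and occupies Section 2. Sections 3 and 4 treat $J$ and verify the links by hand.

We do not discuss the separate question of which ideals are specializations of $J(t)$. For that, see [CLKW, §§6, 8] and [GNW].

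We use the following textbook facts about positively graded polynomial rings [BH]. The dimension of a graded quotient is the order of the pole of its Hilbert series at $1$. Perfect ideals are unmixed. If $n$ forms generate an ideal of height $n$, they are a regular sequence. Two further standard facts, needed only for part 3, are stated in Section 4.

## 2. The resolution of $J(t)$

### The complex

We have the classical identities $X\widetilde X=\widetilde XX=a$ and $Y\widetilde Y=\widetilde YY=c$. The same identity for $X+Y$ gives $\widetilde XY+\widetilde YX=b$. Hence
$$
M=2\widetilde XY-b=b-2\widetilde YX .
$$
Multiplying these two expressions together, the first by $X$, and the second by $Y$, gives
$$
M^2=b^2-4ac,\qquad XM=2aY-bX,\qquad YM=bY-2cX. \tag{1}
$$
Put
$$
u=Xz,\qquad v=Yz,\qquad
U=\begin{pmatrix}v^T\\u^T\end{pmatrix}=-\begin{pmatrix}z^TY\\z^TX\end{pmatrix},\qquad
C=\begin{pmatrix}b&-2c\\2a&-b\end{pmatrix}.
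$$
Then $Uz=0$, because $X$ and $Y$ are alternating. By (1), $UM=CU$ and $(M+t)g=fz$. It follows that $Ug=(C-t)Uz=0$.

Elements of free modules will be rows, with matrices acting on the right. The four identities just listed say exactly that
$$
d_3=\begin{pmatrix}C+t&-U\end{pmatrix},\qquad
d_2=\begin{pmatrix}U&0\\M+t&-z\end{pmatrix},\qquad
d_1=\begin{pmatrix}g\\f\end{pmatrix} \tag{2}
$$
define a complex
$$
\mathbb F:\quad 0\to B^2\xrightarrow{d_3}B^2\oplus B^4\xrightarrow{d_2}B^4\oplus B\xrightarrow{d_1}B .
$$
The entries of $C$, $U$ and $M$ are quadrics, so $\mathbb F$ is graded as in the theorem.

### Two lemmas

**Lemma 1** (division with remainder). *Let $E$ be an $n\times n$ matrix over $A$. Every row in $B^n$ has the form $\eta(E+t)+\xi$ with $\eta\in B^n$ and $\xi\in A^n$. If $\eta(E+t)\in A^n$, then $\eta=0$.*

*Proof.* Modulo $B^n(E+t)$ we have $\sum t^i\xi_i\equiv\sum\xi_i(-E)^i$ for $\xi_i\in A^n$. If $\eta\ne0$ has degree $m$ in $t$, then $\eta(E+t)$ has degree $m+1$. ∎

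**Lemma 2.** *The rows of $U$ are linearly independent. If $\xi\in A^4$ satisfies $\xi z=\xi Mz=0$, then $\xi=\theta U$ for some $\theta\in A^2$.*

*Proof.* We first show that the minors $m_{ij}=u_iv_j-u_jv_i$ are nonzero and have no common factor. Let $\{i,j,k,l\}=\{1,2,3,4\}$. The coefficient of $x_{ik}y_{jk}$ in $m_{ij}$ is $z_k^2$, so $m_{ij}\neq0$. Also, $m_{ij}$ does not involve $x_{kl}$ or $y_{kl}$. A common divisor of all the minors therefore lies in $K[z_1,\dots,z_4]$. It then divides every coefficient $z_k^2$, so it is a constant.

In particular, $u$ and $v$ are independent over the fraction field $L$ of $A$. So are $z$ and $Mz$, because $X$ maps them to $u$ and $2av-bu$. Thus the solutions of $\xi z=\xi Mz=0$ in $L^4$ form a plane. The rows of $U$ are a basis of this plane, since $Uz=0$ and $UMz=CUz=0$.

Hence $\xi=\theta U$ with $\theta\in L^2$. By Cramer's rule, $m_{ij}\theta\in A^2$ for all $i,j$. The denominators of the entries of $\theta$, in lowest terms, divide every $m_{ij}$. So $\theta\in A^2$. ∎

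### Proof of parts 1 and 2 for $J(t)$

*Exactness at $B^2$.* If $\rho d_3=0$, then $\rho(C+t)=0$, so $\rho=0$ by Lemma 1.

*Exactness at $B^2\oplus B^4$.* Let $(\theta,\eta)$ be a cycle. Dividing $\theta$ by $C+t$ and subtracting a boundary, we may assume $\theta\in A^2$. Then
$$
\eta(M+t)=-\theta U\in A^4 .
$$
Lemma 1 gives $\eta=0$. Hence $\theta U=0$, and Lemma 2 gives $\theta=0$.

*Exactness at $B^4\oplus B$.* Let $(\xi,r)$ be a cycle. Dividing $\xi$ by $M+t$ and subtracting a boundary, we may assume $\xi\in A^4$. Then
$$
\xi Mz-t\,\xi z=r\,(t^2-b^2+4ac).
$$
The left side has degree at most one in $t$. So $r=0$ and $\xi z=\xi Mz=0$. By Lemma 2, $(\xi,0)=(\theta U,0)=(\theta,0)d_2$ is a boundary.

Thus $\mathbb F$ resolves $B/J(t)$. It is minimal because all nonzero entries in (2) have positive degree.

*Perfection.* From the resolution, the Hilbert series of $B/J(t)$ is that of $B$ multiplied by
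$$
1-4T^3-T^4+6T^5-2T^7=(1-T)^3(1+3T+6T^2+6T^3+2T^4).
$$
The last factor is nonzero at $T=1$, so $J(t)$ has codimension three. This equals the length of $\mathbb F$, so $J(t)$ is perfect.

*Multiplication.* The product on Tor respects the internal grading. The spaces $\operatorname{Tor}_1$, $\operatorname{Tor}_2$ and $\operatorname{Tor}_3$ lie in degrees $\{3,4\}$, $\{5\}$ and $\{7\}$. Since $3+3>5$ and $3+5>7$, all products vanish. For the same reason, any homogeneous multiplication on $\mathbb F$ has structure constants of positive degree. ∎

## 3. Setting $t=0$

Group the variables into the three-dimensional vectors
$$
w=(z_1,z_2,z_3),\qquad x=(x_{14},x_{24},x_{34}),\qquad p=(x_{23},-x_{13},x_{12}).
$$
Define $y$ and $q$ from $Y$ as $x$ and $p$ are defined from $X$. A single subscript denotes a component, so $x_1=x_{14}$, and so on. Then
$$
u_4=-x\cdot w,\qquad v_4=-y\cdot w,\qquad b=x\cdot q+y\cdot p .
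$$
The first three entries of $v=Yz$ form the vector $w\times q+z_4y$. The first three entries of $\widetilde Xv$ therefore form $x\times(w\times q+z_4y)-v_4p$. Since $g=2\widetilde Xv-(b+t)z$, expanding the triple product gives
$$
\tfrac12(g_1,g_2,g_3)=\tau w+z_4\,(x\times y)+u_4q-v_4p,
\qquad \tau=\tfrac12(x\cdot q-y\cdot p-t). \tag{3}
$$

From now on $R$ is $B$ or $A$, with $t=0$ in the second case.

**Lemma 3.** *The ideal $\mathfrak a=(g_1,g_2,g_3)$ of $R$ has height three.*

*Proof.* By Krull's principal ideal theorem, the height is at most three, and setting variables to zero cannot increase the height of a homogeneous ideal. Set $t,x_2,y_1,p_2,p_3,q_1,q_3$ to zero. Then $\tau=0$. By (3), the generators become, up to nonzero scalars,
$$
p_1(y_2z_2+y_3z_3)-z_4x_3y_2,\qquad
q_2(x_1z_1+x_3z_3)+z_4x_1y_3,\qquad
z_4x_1y_2 .
$$
A prime containing the third polynomial contains $z_4$, $x_1$ or $y_2$. Modulo any one of these variables, the first two polynomials are nonzero and coprime. So every prime containing all three has height at least three. ∎

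**Proof of parts 1 and 2 for $J$.** By Lemma 3, $J$ has height at least three, so $J(t)+(t)$ has height at least four. All associated primes of the perfect ideal $J(t)$ have height three. Hence $t$ is a nonzerodivisor on $B/J(t)$, and $\mathbb F/t\mathbb F$ is a minimal free resolution of $A/J$. Thus $J$ is perfect of codimension three. The degree argument for Tor is unchanged. ∎

## 4. The three links

We use two standard facts. Let $H\subset R$ be a homogeneous perfect ideal of height three. Let $\mathfrak h\subsetneq H$ be generated by a regular sequence of three forms whose degrees sum to $d$.

* There is a graded isomorphism $(\mathfrak h:H)/\mathfrak h\cong\operatorname{Ext}^3_R(R/H,R)(-d)$. This is [BH, Lemma 1.2.4], with degrees recorded.
* The ideal $\mathfrak h:H$ is perfect of height three, and $\mathfrak h:(\mathfrak h:H)=H$ [PS]. One says that $H$ and $\mathfrak h:H$ are *linked* by $\mathfrak h$.

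The choice of the first two links below follows [CLKW], up to renumbering.

**The first link.** We claim that
$$
I_1:=\mathfrak a:I=(g_1,g_2,g_3,u_4,v_4).
$$
The identity $Ug=0$ shows that $u_4g_4$ and $v_4g_4$ lie in $\mathfrak a$. Multiplying $fz=(M+t)g$ by $X$ and by $Y$ gives
$$
fu=X(M+t)g,\qquad fv=Y(M+t)g .
$$
By (1), the matrices $X(M+t)$ and $Y(M+t)$ are alternating. Their $(4,4)$ entries vanish, so $fu_4$ and $fv_4$ lie in $\mathfrak a$. Thus $u_4,v_4\in I_1$.

Conversely, part 1 shows that $I_1/\mathfrak a\cong\operatorname{Ext}^3_R(R/I,R)(-9)$ is a quotient of $R(-2)^2$. The quadrics $u_4,v_4$ are linearly independent modulo $\mathfrak a$, which is generated by cubics. They therefore generate $I_1/\mathfrak a$, proving the claim. Since $I$ has five minimal generators, $I\neq\mathfrak a$. So $I_1$ is perfect and linked to $I$.

**The other two links.** Put
$$
\mathfrak z=(z_1,z_2,z_3),\qquad
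\mathfrak b=(u_4,v_4,g_1)\subseteq I_1,\qquad
\mathfrak c=(u_4,v_4,z_1)\subsetneq\mathfrak z,
$$
and let $S=R/(u_4,v_4)$. In $S$ we have
$$
w\times(x\times y)=(w\cdot y)x-(w\cdot x)y=0 .
$$
Taking the cross product of (3) with $w$ therefore gives $z_1g_i=g_1z_i$ in $S$ for $i=1,2,3$. Hence
$$
z_1I_1S=g_1\mathfrak zS. \tag{4}
$$

The ideal $\mathfrak c$ has height three, since $u_4$ and $v_4$ remain coprime modulo $z_1$. By (4), a prime containing $\mathfrak b$ contains $\mathfrak c$ or $I_1$. So $\mathfrak b$ also has height three. Both ideals are thus complete intersections, and $z_1$ and $g_1$ are nonzerodivisors on $S$. Using (4), we compute in $S$:
$$
(g_1):I_1S=(z_1g_1):z_1I_1S=(z_1g_1):g_1\mathfrak zS=(z_1):\mathfrak zS .
$$
This is the usual double-link calculation. It shows that $\mathfrak b:I_1=\mathfrak c:\mathfrak z$ in $R$. Call this ideal $I_2$. It is proper because $\mathfrak c\ne\mathfrak z$, and hence $\mathfrak b\ne I_1$. We obtain the links
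$$
I\ \overset{\mathfrak a}{\sim}\ I_1\ \overset{\mathfrak b}{\sim}\ I_2\ \overset{\mathfrak c}{\sim}\ (z_1,z_2,z_3).
$$
This proves part 3 and completes the proof of the theorem. ∎

**Remark (characteristic two).** Kustin [K] showed that the family has a form valid in every characteristic. The proof above gives such a form too. Work in $A[\lambda]$ with $\deg\lambda=2$, and make the replacements
$$
g=(\widetilde XY-\lambda)z,\qquad f=\lambda^2-b\lambda+ac,
$$
$$
M+t\ \rightsquigarrow\ \widetilde YX-\lambda,\qquad
C+t\ \rightsquigarrow\ \begin{pmatrix}0&c\\-a&b\end{pmatrix}-\lambda .
$$
Lemma 2 holds with $\widetilde XY$ in place of $M$, because $X\widetilde XYz=av$. Formula (3) holds without the factor $\tfrac12$ on the left and with $\tau=x\cdot q-\lambda$. The arguments for $J(t)$ then apply over any field, with $\lambda$ in place of $t$. When $2$ is invertible, the substitution $t=2\lambda-b$ recovers $J(t)$.

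## Appendix. Comparison with the notation of [CLKW]

This appendix only identifies notation and is not used in the proofs. Put
$$
z=(z_{234},-z_{134},z_{124},-z_{123})^T,\qquad \Delta(ij,kl)=x_{ij}y_{kl}-x_{kl}y_{ij},
$$
and let $\delta_1=\Delta(12,34)$, $\delta_2=\Delta(13,24)$, $\delta_3=\Delta(14,23)$. Multiplying out gives
$$
M=\begin{pmatrix}
-\delta_1+\delta_2-\delta_3&2\Delta(23,24)&2\Delta(23,34)&2\Delta(24,34)\\
-2\Delta(13,14)&-\delta_1-\delta_2+\delta_3&-2\Delta(13,34)&-2\Delta(14,34)\\
2\Delta(12,14)&2\Delta(12,24)&\delta_1+\delta_2+\delta_3&2\Delta(14,24)\\
-2\Delta(12,13)&-2\Delta(12,23)&-2\Delta(13,23)&\delta_1-\delta_2-\delta_3
\end{pmatrix}.
$$
Our $a,b,c,u_j,v_j$ are those of [CLKW]. In (2), change the signs of the second basis vector of $B^5$ and of the fourth and fifth basis vectors of $B^6$, and then transpose. The matrices $d_2$ and $d_3$ become exactly the matrices $d_2(t)$ and $d_3(t)$ of [CLKW, §3]. In the notation of that paper, $d_1$ becomes
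$$
\bigl(u_{234}-tz_{234},\ \ u_{134}-tz_{134},\ \ u_{124}-tz_{124},\ \ u_{123}+tz_{123},\ \ b^2-4ac-t^2\bigr).
$$

Up to the overall sign of each generator, this is the list in the arXiv version of [CLKW] with two misprints corrected. The term $z_{234}\delta_2$ of $u_{234}$ needs a plus sign, as does the term $tz_{123}$ in the fourth generator. Both corrections are forced by the matrix $d_2(t)$ printed there. Kustin [K, §4] also notes that signs in the first differential must be adjusted.
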